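\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cpx}{\operatorname{cpx}}
\newcommand{\vep}{\varepsilon}

\title{Sieving by arbitrary congruences and the complexity\\
of $\sB$-admissible subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithm of the complexity of every $\sB$-admissible subshift, at every length, up to an absolute constant factor. The upper bound is a Brun--Titchmarsh inequality for arbitrary residue classes to arbitrary moduli. It is deduced from a fundamental lemma of sieve theory in which the moduli need not be coprime. As applications, we find all possible orders of growth of the logarithmic complexity of admissible subshifts given by Behrend sets, and we bound the complexity of the subshift of $k$-almost primes, with an exponent of the correct order under Dickson's conjecture.
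\end{abstract}

\section{Introduction}
\subsection{Overview and motivations}
This paper is about the number of ways in which a set of integers can avoid residue classes. Let $\sB\subset\{2,3,\ldots\}$. A set $A\subset\Z$ is {\em $\sB$-admissible} if $|A\bmod b|<b$ for all $b\in\sB$. The indicator functions of these sets form the {\em $\sB$-admissible subshift} $X_{\sB}\subset\{0,1\}^{\Z}$. One admissible set is the set $\cf_{\sB}$ of {\em $\sB$-free} integers, those divisible by no element of $\sB$. Hence $X_{\sB}$ contains the {\em $\sB$-free subshift} $X_\eta$, the orbit closure of $\eta=\one_{\cf_{\sB}}$.

Write $d$ for natural density and put
\[
d_{\sB}(y):=d(\cf_{\sB\cap[1,y]}).
\]
By the Davenport--Erd\H{o}s theorem, $d_{\sB}(y)$ decreases to the logarithmic density of $\cf_{\sB}$, and $\sB$ is a {\em Behrend set} when this limit vanishes \cite{Hall}. The same limit, multiplied by $\log2$, is the topological entropy of $X_{\sB}$ \cite{DKKL}. So entropy cannot distinguish one Behrend set from another, and one has to look at the complexity\footnote{For a subshift $X$, $\cpx_X(n)$ is the number of blocks of length $n$ occurring in points of $X$. For a single sequence $y$ we write $\cpx_y(n)$. The indicator of a subset of $\N$ is extended to $\Z$ as an even function. We use $\log$ for the natural and $\log_2$ for the binary logarithm.} function itself.

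This study was begun by Kasjan, Lema\'nczyk and Zuniga Alterman \cite{KLZ}. For the set $\PP$ of primes, they present Tao's proof that
\begin{equation}\label{e:tao}
(1+o(1))\frac n{\log n}\le\log_2\cpx_{X_{\PP}}(n)\le(2+o(1))\frac n{\log n};
\end{equation}
see \cite{RV} for a related count. Let $\PP_k$ be the set of products of $k$ primes, not necessarily distinct. For the semi-primes they prove
\begin{equation}\label{e:semi}
\frac{n\log\log n}{\log n}\ll\log\cpx_{\one_{\PP_2}}(n)\ll\frac{n(\log\log n)^2}{\log n},
\end{equation}
the lower bound being conditional on Dickson's conjecture.\footnote{The uncountability of the subshift of primes, also discussed in \cite{KLZ}, has since been proved by Tao and Ziegler \cite{TZ}.} They also give lower bounds for general $\sB$, and they construct Behrend sets whose complexity exceeds a given subexponential function along a subsequence.

An upper bound for general $\sB$ requires a sieve of a different kind from the one behind \eqref{e:tao}. The classical sieves \cite{FI} rely on the independence of conditions to pairwise coprime moduli, usually primes or prime powers (see \cite{ES} for a recent instance). If all the removed classes have a common element, one can dispense with coprimality by factoring integers, in the manner of Shiu \cite{Sh}. But the classes missed by an admissible set modulo $b$ and $b'$ may agree or disagree modulo $\gcd(b,b')$ in any pattern, as in a covering system.

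The {\em density} left uncovered by such a system has been much studied, see e.g.\ \cite{FFKPY}. By a theorem of Rogers (see the Appendix), it is largest when all the classes are zero. However, the period of a system with moduli up to $y$ can be $e^{(1+o(1))y}$. In an interval of length $n$, Rogers' theorem therefore gives only
\[
\log_2\cpx_{X_{\sB}}(n)\le(1+o(1))\,n\,d_{\sB}(\tfrac12\log n).
\]
For the primes this has order $n/\log\log n$. We know of no better general bound in the literature. Our aim is to replace $\frac12\log n$ by $n$.

\subsection{Results}
Let $\rho_{\sB}(n)$ be the largest size of a $\sB$-admissible subset of $[1,n]$, and let
\[
L_{\sB}(n):=\sum_{m\in\cf_{\sB}\cap[1,n]}\frac1m .
\]

\begin{Th}\label{t:main}
There is an absolute constant $C$ such that, for every $\sB$ and every $n\ge2$,
\[
n\,d_{\sB}(n)\le\rho_{\sB}(n)\le\log_2\cpx_{X_{\sB}}(n)\le C\,n\,d_{\sB}(n).
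\]
Moreover, $d_{\sB}(n)\asymp L_{\sB}(n)/\log n$, with absolute implied constants.
\end{Th}

Thus Rogers' theorem remains true, up to a constant, in every interval that is as long as the largest modulus. For $\sB=\PP$, the bound on $\rho_{\sB}$ is the Brun--Titchmarsh inequality, apart from the value of the constant. The general bound can also be stated without reference to $\sB$.

\begin{Cor}\label{c:complete}
Let $n\ge2$, let $A\subset[1,n]$ be a nonempty set of integers, and let $\mathcal R(A)$ be the set of $m\in\N$ such that $A$ meets every residue class modulo $m$. Then
\[
\sum_{m\in\mathcal R(A)}\frac1m\gg\frac{|A|}n\log n .
\]
\end{Cor}

If $d_{\sB}$ decreases slowly, we obtain an asymptotic formula.

\begin{Th}\label{t:asymp}
If $d_{\sB}(\sqrt n)\sim d_{\sB}(n)$ as $n\to\infty$, then
$\log_2\cpx_{X_{\sB}}(n)\sim\rho_{\sB}(n)\sim n\,d_{\sB}(n)$.
\end{Th}

The hypothesis holds whenever $\sB$ is not Behrend, and then we recover the entropy formula of \cite{DKKL}. It also holds for many Behrend sets, for example for every set of primes of relative density zero.

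We turn to the sieve theorem behind these results. For $z\ge2$ and $s=0,1,2,\ldots$ put $z_s:=z^{2^{-s}}$. Given $K\in\N$, call $q\in\N$ {\em $(z,K)$-regular} if, for every $s\ge0$, at most $Ks$ of its prime factors, counted with multiplicity, exceed $z_s$. For large $K$ this is a mild condition, since a typical integer below $z$ has about $s\log2$ such factors. An integer is {\em $y$-smooth} if it has no prime factor greater than $y$.

\begin{Th}[Fundamental lemma for arbitrary congruences]\label{t:FL}
There are absolute constants $K_0,C_0\ge2$ with the following property. Let $z\ge2$ and $K\ge K_0$, and take any family of residue classes with $(z,K)$-regular moduli. Let $U$ be the set of integers lying in none of the classes, and let $U_s$ be the set of integers lying in none of the classes with $z_s$-smooth moduli. Then every set $I$ of $n$ consecutive integers satisfies
\begin{equation}\label{e:FL}
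\Big||U\cap I|-n\,d(U)\Big|\le2n\sum_{s\ge1}e^{-Ks}d(U_s)+z^{C_0K^5}.
\end{equation}
\end{Th}

The moduli may share factors in any way, and any number of classes may be removed for each modulus. The sum in \eqref{e:FL} is always $O(e^{-K})$, so the density of $U$ is visible in every interval whose length is a large enough power of $z$. If $d(U_s)\ll2^{\kappa s}d(U)$, which is the analogue of having sieve dimension $\kappa$, and $K$ is large in terms of $\kappa$, then the sum is $O(e^{-K}d(U))$. For prime moduli this is the classical fundamental lemma, with a weaker rate of convergence.

Theorem~\ref{t:main} lets us say exactly which rates of growth occur; compare \cite[Theorem 1.3]{KLZ}.

\begin{Th}\label{t:rates}
Let $\varphi(n)>0$ for $n\ge2$, and let $\varphi(n)\to0$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $\sB$ we have $\log\cpx_{X_{\sB}}(n)\asymp n\varphi(n)$.
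\item[(ii)] Uniformly for $2\le m\le n$, we have $\varphi(n)\ll\varphi(m)$ and $\varphi(m)\log m\ll\varphi(n)\log n$.
\item[(iii)] For some Behrend set $\sB\subset\PP$ we have $X_\eta=X_{\sB}$ and $\log\cpx_\eta(n)\asymp n\varphi(n)$.
\end{itemize}
\end{Th}

Finally, we close the gap in \eqref{e:semi} and treat all almost primes.

\begin{Th}\label{t:almost}
For each fixed $k\ge1$, as $n\to\infty$,
\[
\log\cpx_{\one_{\PP_k}}(n)\ll\log\cpx_{X_{\PP_k}}(n)\asymp_k\frac{n(\log\log n)^{k-1}}{\log n}.
\]
Under Dickson's conjecture, the left-hand side has the same order as the right-hand side.
\end{Th}

We do not optimize $C$, and we do not decide which constant between $1$ and $2$ is correct in \eqref{e:tao}. We also do not know whether Theorem~\ref{t:FL} holds for all moduli up to $z$. Theorem~\ref{t:main} needs no regularity assumption.

Several ideas in the proof come from the study of Boolean formulas in disjunctive normal form. We classify the sifted-out points by the first condition they satisfy and truncate each piece, as in Razborov's proof \cite{Ra} of Bazzi's theorem \cite{Ba}. As in \cite{LMN}, the truncation is controlled by H\aa stad's switching lemma \cite{Ha}, of which we prove a version by Razborov's encoding (see \cite{Th}). The lower bound uses the count of minimal fragments from \cite{ALWZ} and \cite{PP}. Two further points are needed for a sieve. First, the error must not depend on the number of conditions. On the Boolean cube this can be achieved by sparsification \cite{GMR}; Lemma~\ref{l:tail} gives it directly on any product space. Second, the error must be small relative to $d(U)$, while the level stays a bounded power of $z$. For this we truncate separately in each range of primes, as Brun did, and show that the error from the $s$th range is supported on $U_s$.

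\section{Necessary facts}
\subsection{Densities and the lower bounds}\label{s:dens}
Put $V(y):=\prod_{p\le y}(1-1/p)$. Given $z\ge2$, let $\bm=\prod_{p\le z}p^{v_p}$ be the random integer whose exponents are independent, with $\Prob(v_p\ge j)=p^{-j}$. Then $\Prob(\bm=m)=V(z)/m$ for each $z$-smooth $m$. By the Chinese Remainder Theorem,
\begin{equation}\label{e:model}
d(\cf_{\sC})=\Prob(\bm\in\cf_{\sC})
\end{equation}
for every finite set $\sC$ of $z$-smooth numbers.

\begin{Lemma}\label{l:lower}
For $n\ge2$ we have $nV(n)L_{\sB}(n)\le n\,d_{\sB}(n)\le\rho_{\sB}(n)\le\log_2\cpx_{X_{\sB}}(n)$.
\end{Lemma}
\begin{proof}
The first inequality follows from \eqref{e:model} with $z=n$. For $x\in\Z$, the set $\{j\in[1,n]:x+j\in\cf_{\sB\cap[1,n]}\}$ misses the class $-x$ modulo each $b\in\sB$ with $b\le n$. It has too few elements to meet all classes modulo any $b>n$, so it is admissible. Its mean size over a period is $n\,d_{\sB}(n)$, which gives the second inequality. The third holds because subsets of admissible sets are admissible.
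\end{proof}

\subsection{Functions on product spaces}
Let $G=\prod_{p\in P}G_p$ be a finite product of finite sets, with the uniform probability measure $\mu$ and the norm $\|\cdot\|$ of $L^2(\mu)$. Let $E_p$ denote averaging over the coordinate $p$. For $Y\subset P$ and $f:G\to\mathbb R$ put
\[
f_Y:=\prod_{p\in Y}(1-E_p)\prod_{p\notin Y}E_p\,f .
\]
The $E_p$ are commuting orthogonal projections. Hence $f=\sum_Yf_Y$ is an orthogonal decomposition, $f_Y$ depends only on the coordinates in $Y$, and
\begin{equation}\label{e:diff}
\Big\|\prod_{p\in Y}(1-E_p)f\Big\|^2=\sum_{Y'\supset Y}\|f_{Y'}\|^2 .
\end{equation}
If a function $M(Y)$ depends only on $Y\cap P'$, where $P'\subset P$, then
\begin{equation}\label{e:fibre}
\sum_{Y\subset P}M(Y)f_Y=\sum_{Y\subset P'}M(Y)\prod_{p\in Y}(1-E_p)\prod_{p\in P'\setminus Y}E_p\,f .
\end{equation}
Such a sum can therefore be computed with the coordinates outside $P'$ frozen.

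A {\em cylinder} with {\em domain} $D\subset P$ is a set $T=\{x\in G:x_p=a_p\text{ for all }p\in D\}$. The domain may be empty.

\section{Three lemmas on cylinders}
Fix $w\in\N$ and a list $T_1,\ldots,T_N$ of cylinders whose domains $D_i$ have at most $w$ elements. Repetitions are allowed. Let $\iota(x)$ be the least $i$ with $x\in T_i$, and let $\iota(x)=\infty$ if there is none. Let $F_i$ be the indicator of $\{\iota=i\}$. None of the bounds below depends on $N$ or on $G$.

For $x,y\in G$ and $J\subset P$, let $(x^J,y^J)$ be the pair obtained from $(x,y)$ by exchanging the coordinates in $J$. Put
\[
\partial_Yf(x,y):=\sum_{J\subset Y}(-1)^{|J|}f(x^J).
\]
Call a triple $(Y,x,y)$ {\em essential} if $\partial_Yf(x,y)\ne0$ for some $f$ which is a function of $\iota$.

\begin{Lemma}\label{l:switch}
For $k\ge1$, there are at most $(8w)^k|G|^2$ essential triples with $|Y|=k$.
\end{Lemma}
\begin{proof}
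Take an essential triple and a corresponding $f$. We construct a partition $Y=Y_1\cup\dots\cup Y_r$, subsets $\sigma_j,\pi_j\subset Y_j$, and indices $i_j$.

Suppose that the first $j-1$ steps are done. Put $\pi=\bigcup_{l<j}\pi_l$ and $Y'=Y\setminus\bigcup_{l<j}Y_l$, and assume that $\partial_{Y'}f(x^\pi,y)\ne0$. If $Y'=\emptyset$, we stop. Otherwise the map $J\mapsto\iota(x^{\pi\cup J})$, defined for $J\subset Y'$, is not constant. Let $i_j<\infty$ be its minimum, attained at $J_0$. Put $Y_j=D_{i_j}\cap Y'$ and $\sigma_j=J_0\cap Y_j$. Then
\begin{equation}\label{e:read}
\iota(x^{\pi\cup J})=i_j\quad\text{whenever }J\subset Y'\text{ and }J\cap Y_j=\sigma_j,
\end{equation}
because these points lie in $T_{i_j}$ and $i_j$ is the minimum. In particular $Y_j\ne\emptyset$. Since
\[
\partial_{Y'}f(x^\pi,y)=\sum_{\tau\subset Y_j}(-1)^{|\tau|}\partial_{Y'\setminus Y_j}f(x^{\pi\cup\tau},y),
\]
some $\tau$ gives a nonzero term. We take it as $\pi_j$ and continue.

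Put $\sigma=\bigcup_j\sigma_j$. Encode the triple by the pair $(x^\sigma,y^\sigma)$ and a word of length $k$. The word has one letter for each element of $Y_1$, then one for each element of $Y_2$, and so on. The letter of $p\in Y_j$ records the position of $p$ in $D_{i_j}$ (in a fixed ordering of $P$), whether $p\in\sigma_j$, whether $p\in\pi_j$, and whether $p$ is the last element listed from $Y_j$. There are at most $8w$ letters.

The code determines the triple. Indeed, suppose that $Y_l,\sigma_l,\pi_l$ have been recovered for $l<j$. Exchanging the coordinates of $(x^\sigma,y^\sigma)$ in $\bigcup_{l<j}(\sigma_l\triangle\pi_l)$ produces the point
$x^{\pi_1\cup\dots\cup\pi_{j-1}\cup\sigma_j\cup\dots\cup\sigma_r}$.
By \eqref{e:read}, the value of $\iota$ at this point is $i_j$. The next letters then give $Y_j$, $\sigma_j$ and $\pi_j$. At the end we know $Y$ and $\sigma$, hence also $(x,y)$.
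\end{proof}

The next lemma is the main estimate. The multiplier in it differs from one cylinder to another, so the triangle inequality alone would give a bound depending on $N$.

\begin{Lemma}\label{l:tail}
There is an absolute constant $w_0$ such that the following holds for $w\ge w_0$. Let $M$ be a function from the subsets of $P$ to $[0,1]$ which vanishes on sets with at most $w^4$ elements. Then
\[
R:=\sum_{i=1}^N\sum_{Y\subset P}M(Y\setminus D_i)(F_i)_Y
\]
satisfies $\|R\|\le e^{-10w^2}$.
\end{Lemma}
\begin{proof}
For $J\subset P$ put $\Phi^J:=\sum_{i:\,J\subset D_i}F_i$. This is a $\{0,1\}$-valued function of $\iota$, and it vanishes if $|J|>w$. By M\"obius inversion,
\[
M(Y\setminus D_i)=\sum_{J\subset Y\cap D_i}c_Y(J),\qquad\text{where}\quad
c_Y(J):=\sum_{J'\subset J}(-1)^{|J\setminus J'|}M(Y\setminus J').
\]
Consequently $R_Y=\sum_{J\subset Y,\,|J|\le w}c_Y(J)(\Phi^J)_Y$. We have $|c_Y(J)|\le2^{|J|}$. So, if $|Y|=\ell\ge1$, the Cauchy--Schwarz inequality and the bound $\sum_{j\le w}\binom\ell j4^j\le(5\ell)^w$ give
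\begin{equation}\label{e:CS}
\|R_Y\|^2\le(5\ell)^w\sum_{J\subset Y}\|(\Phi^J)_Y\|^2 .
\end{equation}
Also, $R_Y=0$ unless $\ell>w^4$.

Let $w\ge128$ and $\ell>w^4$, and put $k=\lfloor\ell/(128w)\rfloor$, so that $k\ge w$. The mean of $\partial_Z\Phi^J(x,y)$ over $y$ is $\prod_{p\in Z}(1-E_p)\Phi^J(x)$. For $|Z|=k$ we have $|\partial_Z\Phi^J(x,y)|\le2^k$, and this quantity vanishes unless $(Z,x,y)$ is essential. Lemma~\ref{l:switch} therefore yields
\[
\sum_{|Z|=k}\sum_{J\subset Z}\Big\|\prod_{p\in Z}(1-E_p)\Phi^J\Big\|^2\le2^k4^k(8w)^k=(64w)^k .
\]
Expand the left-hand side by \eqref{e:diff}. If $J\subset Y$, $|Y|=\ell$ and $|J|=j\le w$, then the term $\|(\Phi^J)_Y\|^2$ occurs $\binom{\ell-j}{k-j}\ge(\ell/k)^{k-w}$ times. Hence
\[
\sum_{|Y|=\ell}\sum_{J\subset Y}\|(\Phi^J)_Y\|^2\le\Big(\frac{64wk}\ell\Big)^k\ell^w\le2^{-k}\ell^w .
\]
Together with \eqref{e:CS}, this gives
\[
\|R\|^2\le\sum_{\ell>w^4}(5\ell^2)^w\,2^{1-\ell/(128w)}.
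\]
In this range $w\log(5\ell^2)=o(\ell/w)$ uniformly as $w\to\infty$, and $(\log2)/128>1/200$. For large $w$ the sum is thus at most $\sum_{\ell>w^4}e^{-\ell/(200w)}\le200w\,e^{-w^3/200}\le e^{-20w^2}$.
\end{proof}

The last lemma is used only for the lower bound in Theorem~\ref{t:FL}. Its proof is the counting argument of Park and Pham \cite{PP}.

\begin{Lemma}\label{l:frag}
Let $\mathcal A$ be a family of subsets of a finite set, each with at most $w$ elements. Let $W$ be a random subset which contains each element $a$ independently with probability $\lambda_a$. Let $\mathcal M(W)$ be the family of inclusion-minimal members of $\{t\setminus W:t\in\mathcal A\}$. Then
\[
\E\sum_{c\in\mathcal M(W)}\prod_{a\in c}\lambda_a\le2^w .
\]
\end{Lemma}
\begin{proof}
To a set $W_0$ and a member $c\in\mathcal M(W_0)$ associate the disjoint union $Z=W_0\cup c$. Then $\Prob(W=W_0)\prod_{a\in c}\lambda_a\le\Prob(W=Z)$. The set $Z$ contains a member of $\mathcal A$; fix one, $t_Z$, depending only on $Z$. Since $t_Z\setminus W_0\subset c$, minimality gives $c=t_Z\setminus W_0\subset t_Z$. So each $Z$ arises from at most $2^w$ pairs $(W_0,c)$. Now sum over $Z$.
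\end{proof}

\section{Sifting by arbitrary congruences. Proof of Theorem~\ref{t:FL}}
We take $K_0=\max(w_0,2)$. Let $P$ be the set of primes up to $z$, and put
\[
P_s:=\{p\in P:p>z_s\},\qquad w_s:=Ks,\qquad s(p):=\min\{s:p\in P_s\}.
\]
Thus $\emptyset=P_0\subset P_1\subset\cdots$. Let $G_p=\Z/p^{Ks(p)}\Z$. We regard functions on $G=\prod_{p\in P}G_p$ as periodic functions on $\Z$.

Call a cylinder {\em regular} if its domain $D$ satisfies $|D\cap P_s|\le w_s$ for all $s$. A residue class to a regular modulus $q$ is a union of regular cylinders whose domain is the set of prime divisors of $q$. For a family $\cT$ of regular cylinders, let $U_s(\cT)$ be the complement of the union of those members whose domains are disjoint from $P_s$. Membership in $U_s(\cT)$ depends only on the coordinates outside $P_s$. The sets in Theorem~\ref{t:FL} are then $U=U_0(\cT)$ and $U_s=U_s(\cT)$ for a suitable $\cT$.

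We always list cylinders so that the vectors $(|D\cap P_1|,|D\cap P_2|,\ldots)$ are lexicographically nondecreasing. Then, for every $s$,
\begin{equation}\label{e:order}
D_j\cap P_s\subsetneq D_i\cap P_s\quad\Longrightarrow\quad j<i .
\end{equation}

A function on $G$ has {\em height at most $h$} if it is a sum of functions, each depending only on a set $Y$ of coordinates with $|Y\cap P_s|\le hw_s^4$ for all $s$. The height of a product is at most the sum of the heights of its factors. The indicator of a regular cylinder has height at most $1$.

\begin{Lemma}\label{l:count}
If $\nu\ge0$ has height at most $5$ and $I$ consists of $n$ consecutive integers, then
\[
\sum_{j\in I}\nu(j)\le\big(n+z^{O(K^5)}\big)\int\nu\,d\mu .
\]
\end{Lemma}
\begin{proof}
Each summand of $\nu$ has a period $\prod_{p\in Y}p^{Ks(p)}\le Q$, where
\[
\log Q:=\sum_{s\ge1}5w_s^5\log z_{s-1}=10K^5\log z\sum_{s\ge1}s^52^{-s}.
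\]
So $\nu(j)=\sum_\xi c_\xi e^{2\pi i\xi j}$, where $\xi$ runs over the at most $Q^2$ rationals modulo $1$ with denominator at most $Q$. As $\nu\ge0$, we have $|c_\xi|\le c_0=\int\nu\,d\mu$. For $\xi\ne0$ we have $|\sum_{j\in I}e^{2\pi i\xi j}|\le Q$. The sum is therefore at most $(n+Q^3)c_0$.
\end{proof}

\subsection{The upper bound}
\begin{Prop}\label{p:major}
Let $r\ge1$, and let $\cT$ be a family of regular cylinders whose domains are disjoint from $P_{r-1}$. Write $U_s=U_s(\cT)$. There is a real function $g$ of height at most $2$, depending only on coordinates which occur in these domains, such that $g=1$ on $U_0$ and
\[
\|g\|^2\le\mu(U_0)+\sum_{s\ge r}e^{-10w_s^2}\mu(U_s).
\]
\end{Prop}
\begin{proof}
List $\cT$ as $T_1,\ldots,T_N$, and define $D_i$ and $F_i$ as in Section~3. Let $M(Y)=1$ if $|Y\cap P_s|\le w_s^4$ for all $s$, and $M(Y)=0$ otherwise. Put
\[
g:=1-\sum_{i=1}^N\sum_{Y\subset P}M(Y\setminus D_i)(F_i)_Y .
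\]
Every $Y$ which contributes has $|Y\cap P_s|\le w_s^4+w_s$, so $g$ has height at most $2$. The multiplier $M(Y\setminus D_i)$ ignores the coordinates in $D_i$. By \eqref{e:fibre}, the $i$th inner sum is computed with these coordinates frozen, so it vanishes outside $T_i$. Hence $g=1$ on $U_0$.

Let $M_s(Y)=1$ if $s$ is the least index with $|Y\cap P_s|>w_s^4$, and $M_s(Y)=0$ otherwise. Since $\one_{U_0}=1-\sum_iF_i$ and $1-M=\sum_sM_s$, we have
\[
g-\one_{U_0}=\sum_{s\ge1}R_s,\qquad R_s:=\sum_i\sum_YM_s(Y\setminus D_i)(F_i)_Y .
\]

Fix $s$ and write $x=(x',x'')$, where $x'$ consists of the coordinates in $P_s$. As $M_s(Y)$ depends only on $Y\cap P_s$, we may compute $R_s$ with $x''$ frozen. The nonempty sections of $T_1,\ldots,T_N$ at $x''$ form a list of cylinders with domains $D_i\cap P_s$, of size at most $w_s$. The function $F_i(\cdot,x'')$ indicates that the section of $T_i$ is the first one to contain $x'$. Hence Lemma~\ref{l:tail} gives
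\[
\|R_s(\cdot,x'')\|\le e^{-10w_s^2}.
\]
If $x''\notin U_s$, then by \eqref{e:order} the first nonempty section has empty domain. All the functions $F_i(\cdot,x'')$ are then constant, and $R_s(\cdot,x'')=0$ because $M_s(\emptyset)=0$. If $s<r$, these functions are constant for every $x''$. Thus $R_s=0$ for $s<r$, and
\[
\|R_s\|\le e^{-10w_s^2}\mu(U_s)^{1/2}\qquad(s\ge r).
\]
Finally, $\|g\|^2=\mu(U_0)+\|g-\one_{U_0}\|^2$, since $g=1$ on $U_0$. The result follows from the triangle and Cauchy--Schwarz inequalities, as $\sum_{s\ge1}e^{-10w_s^2}\le1$.
\end{proof}

Return to the family $\cT$ given by Theorem~\ref{t:FL}, and put $\Delta:=\sum_{s\ge1}e^{-w_s}\mu(U_s)\le1$. Proposition~\ref{p:major} with $r=1$, and Lemma~\ref{l:count} with $\nu=g^2$, give
\begin{equation}\label{e:upper}
|U\cap I|\le n(\mu(U)+\Delta)+z^{O(K^5)}.
\end{equation}

\subsection{The lower bound}
We need a majorant for the complement of $U$. One could majorize each $F_i$ by Proposition~\ref{p:major}, but the errors would accumulate over the long list. So we first enlarge the cylinders at random. This changes $U$ very little and makes the errors summable.

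\paragraph{Random enlargement}
Identify a cylinder with the set $t$ of pairs $(p,a_p)$ which define it, and a point $x$ with the set of all pairs $(p,x_p)$. Then $x$ lies in the cylinder exactly when $t\subset x$. Put $\vep_s:=e^{-2w_s}$. Let $W$ contain each pair $(p,a)$, with $a\in G_p$, independently with probability $\vep_{s(p)}/|G_p|$. The sets $t\setminus W$, for $t\in\cT$, define regular cylinders. Let $U^W\subset U$ be the complement of their union. We claim that
\begin{equation}\label{e:loss}
\E\,\mu(U\setminus U^W)\le\Delta .
\end{equation}

Let $x\in U\setminus U^W$. We can move $x$ out of $U$ by overwriting some of its coordinates with pairs from $W$. Choose a minimal set $v\subset W$ which does this. Let $J\ne\emptyset$ be the set of overwritten coordinates, and let $y\notin U$ be the new point. By minimality, $J$ lies in the domain of every member of $\cT$ containing $y$. Let $s=\max_{p\in J}s(p)$. Then $x$ and $y$ agree outside $P_s$, so $y\in U_s$.

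For fixed $J$, each of the $\prod_{p\in J}|G_p|$ choices of $v$ is contained in $W$ with probability at most $\vep_s/\prod_{p\in J}|G_p|$. When $x$ and $v$ are uniformly distributed, so is $y$. For fixed $y\notin U$ and fixed $s$, at most $2^{w_s}$ sets $J\subset P_s$ can occur. The union bound now gives
\[
\E\,\mu(U\setminus U^W)\le\sum_{s\ge1}\vep_s2^{w_s}\mu(U_s)\le\Delta,
\]
which is \eqref{e:loss}.

\paragraph{The majorant}
Fix $W$. List the distinct sets $t\setminus W$ as $c_1,\ldots,c_N$, in our usual order. Let $T_i$ be the cylinder defined by $c_i$, and define $D_i$ and $F_i$ for this new list. Put
\[
H_{i,s}:=T_i\setminus\bigcup\{T_j:j<i,\ D_j\cap P_s\subset D_i\},\qquad
\Sigma_s:=\sum_{i:\,D_i\cap P_s\ne\emptyset}\mu(H_{i,s}).
\]
Let $\cT_i$ be obtained from those $T_j$, $j<i$, which meet $T_i$, by deleting their conditions at the coordinates in $D_i$. Then $H_{i,s}=T_i\cap U_s(\cT_i)$, the two sets on the right are independent, and $F_i=\one_{H_{i,0}}$.

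If $D_i=\emptyset$, then $i=1$ and we put $g_i=1$. Otherwise let $r$ be the least index with $D_i\cap P_r\ne\emptyset$. By \eqref{e:order}, all earlier domains are disjoint from $P_{r-1}$. Let $g_i$ be given by Proposition~\ref{p:major} for $\cT_i$ and this $r$. It does not depend on the coordinates in $D_i$, and $\one_{T_i}g_i^2\ge F_i$. Hence
\[
\nu:=\sum_{i=1}^N\one_{T_i}g_i^2
\]
has height at most $5$, satisfies $\nu\ge1-\one_{U^W}\ge1-\one_U$, and
\begin{equation}\label{e:nu}
\int\nu\,d\mu=\sum_i\mu(T_i)\|g_i\|^2\le1-\mu(U^W)+\sum_{s\ge1}e^{-10w_s^2}\Sigma_s .
\end{equation}

\paragraph{The mean of $\Sigma_s$}
Fix $s$. For a set $t$ of pairs, write $t'$ for its part over $P_s$ and $t''$ for the rest. Fix $W''$ and $x''$, and put
\[
\mathcal A:=\{t':t\in\cT,\ t''\subset x''\cup W''\}.
\]
Define $\mathcal M(W')$ as in Lemma~\ref{l:frag}. Call $i$ {\em active} if $c_i'\ne\emptyset$ and the section of $H_{i,s}$ at $x''$ is nonempty.

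If $i$ is active, then $c_i''\subset x''$, so $c_i'=t'\setminus W'$ for some $t'\in\mathcal A$. In fact $c_i'\in\mathcal M(W')$. Otherwise there is $j$ with $c_j'\subsetneq c_i'$ and $c_j''\subset x''$. Then $j<i$ by \eqref{e:order}, and the section of $T_j$ contains that of $T_i$, so the section of $H_{i,s}$ is empty. For the same reason, distinct active indices give distinct sets $c_i'$.

If $x''\notin U_s$, then $\emptyset\in\mathcal A$, so no index is active. In every case, the total measure of the sections of the sets $H_{i,s}$ with $i$ active is at most
\[
\sum_{c\in\mathcal M(W')}\prod_{(p,a)\in c}\frac1{|G_p|}
\le\vep_s^{-w_s}\sum_{c\in\mathcal M(W')}\prod_{(p,a)\in c}\frac{\vep_{s(p)}}{|G_p|}.
\]
Average over $W'$ using Lemma~\ref{l:frag}, and then over $x''$ and $W''$. We obtain
\begin{equation}\label{e:sigma}
\E\,\Sigma_s\le(2/\vep_s)^{w_s}\mu(U_s)\le e^{3w_s^2}\mu(U_s).
\end{equation}

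By \eqref{e:loss}, \eqref{e:nu} and \eqref{e:sigma}, some $W$ gives $\int\nu\,d\mu\le1-\mu(U)+2\Delta$. Lemma~\ref{l:count} then yields
\[
|I\setminus U|\le n(1-\mu(U)+2\Delta)+z^{O(K^5)}.
\]
This and \eqref{e:upper} prove Theorem~\ref{t:FL}.\qed

\section{Complexity of $\sB$-admissible subshifts. Proofs of Theorems~\ref{t:main} and~\ref{t:asymp}}
We shall ignore the elements of $\sB$ which are not regular. Rogers' theorem allows us to measure the cost of this with all the classes equal to zero, where it is small.

\begin{Prop}\label{p:upper}
For every $\vep>0$ there is $\theta\in(0,1)$ such that, for all $\sB$ and all $n\ge2^{1/\theta}$,
\[
\log_2\cpx_{X_{\sB}}(n)\le(1+\vep)\,n\min\big(d_{\sB}(n^\theta),\,V(n^\theta)L_{\sB}(n)\big)+2\sqrt n\log_2n .
\]
\end{Prop}
\begin{proof}
Let $K\ge K_0$ be large in terms of $\vep$. Put $\theta=1/(2C_0K^5)$ and $z=n^\theta$. If $q$ is $(z,K)$-regular and has $\Omega_s$ prime factors greater than $z_s$, then
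\[
\frac{\log q}{\log z}\le\sum_{s\ge1}(\Omega_s-\Omega_{s-1})2^{1-s}=\sum_{s\ge1}\Omega_s2^{-s}\le2K .
\]
So regular numbers do not exceed $z^{2K}\le\sqrt n$.

Let $\sC_s$ be the set of regular $z_s$-smooth elements of $\sB$. With $\bm$ as in Section~\ref{s:dens}, put
\[
\beta_s:=d(\cf_{\sC_s})=\Prob(\bm\in\cf_{\sC_s}),\qquad
\alpha:=\Prob(\bm\text{ is regular and $\sB$-free}).
\]
Then
\begin{equation}\label{e:alpha}
\alpha\le\min\big(d_{\sB}(z),\,V(z)L_{\sB}(n)\big).
\end{equation}
By \eqref{e:mertens2}, $V(z_s)/V(z)\le C_1^s$. The event $\bm\in\cf_{\sC_s}$ is independent of the exponents $v_p$ with $p\in P_s$. If it occurs and all these exponents vanish, then $\bm\in\cf_{\sC_0}$. Therefore
\begin{equation}\label{e:beta}
\beta_s\le C_1^s\beta_0 .
\end{equation}

Next, $\E\,(3/2)^{v_p}=1+1/(2p-3)\le(1-1/p)^{-1}$. By Markov's inequality,
\[
\Prob\Big(\sum_{p\in P_s}v_p>Ks\Big)\le(2/3)^{Ks}C_1^s .
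\]
Divisors of regular numbers are regular, so a regular $\sC_0$-free number is $\sB$-free. Using the same independence and \eqref{e:beta}, we get
\begin{equation}\label{e:beta0}
\beta_0\le\alpha+\sum_{s\ge1}(2/3)^{Ks}C_1^s\beta_s\le\alpha+\beta_0\sum_{s\ge1}\big(C_1^2(2/3)^K\big)^s .
\end{equation}

Now choose one residue class modulo each $b\in\sC_0$, and let $U$ and $U_s$ be as in Theorem~\ref{t:FL}. Rogers' theorem gives $d(U)\le\beta_0$ and $d(U_s)\le\beta_s$. By \eqref{e:FL}, \eqref{e:beta} and \eqref{e:beta0},
\[
|U\cap[1,n]|\le n\beta_0\Big(1+2\sum_{s\ge1}(C_1e^{-K})^s\Big)+\sqrt n\le(1+\vep)n\alpha+\sqrt n,
\]
provided $K$ is large enough in terms of $\vep$ alone. Every admissible subset of $[1,n]$ is contained in such a set $U$, and there are at most $n^{\sqrt n}$ ways to choose the classes. In view of \eqref{e:alpha}, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
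Take $\vep=1$ in Proposition~\ref{p:upper}. By \eqref{e:mertens}, $V(n^\theta)\ll V(n)\asymp1/\log n$. Also $L_{\sB}(n)\ge1$. Hence
\[
\log_2\cpx_{X_{\sB}}(n)\ll nV(n)L_{\sB}(n)
\]
for $n\ge2^{1/\theta}$. For smaller $n$ the same bound follows from $\cpx_{X_{\sB}}(n)\le2^n$. Thus all four quantities in Lemma~\ref{l:lower} are comparable, with absolute constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asymp}]
Iterating the hypothesis and using monotonicity, we get $d_{\sB}(n^\theta)\sim d_{\sB}(n)$ for each fixed $\theta\in(0,1)$. Moreover $d_{\sB}(n)\gg1/\log n$. So Proposition~\ref{p:upper} gives $\log_2\cpx_{X_{\sB}}(n)\le(1+\vep+o(1))\,n\,d_{\sB}(n)$ for every $\vep>0$. Lemma~\ref{l:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:complete}]
Put $\sB=\N\setminus\mathcal R(A)$. Then $1\notin\sB$, the set $A$ is $\sB$-admissible, and every positive $\sB$-free number belongs to $\mathcal R(A)$. Theorem~\ref{t:main} gives $|A|\ll nL_{\sB}(n)/\log n$, which implies the claim.
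\end{proof}

\section{Behrend sets with prescribed complexity. Proof of Theorem~\ref{t:rates}}
We first show that the equality $X_\eta=X_{\sB}$ can always be arranged by deleting a few primes. The use of the Chinese Remainder Theorem below follows \cite[Lemma 4.1]{KLZ}.

\begin{Lemma}\label{l:thin}
Every infinite set $\mathscr P$ of primes has a subset $\sB$ such that $\sum_{p\in\mathscr P\setminus\sB}1/p\le1$ and $X_\eta=X_{\sB}$.
\end{Lemma}
\begin{proof}
Enumerate all finite $0$--$1$ blocks. Starting from $y_0=1$, at step $j$ we choose an integer $y_j>y_{j-1}$ and define $\sB\cap(y_{j-1},y_j]$.

Let the $j$th block have length $\ell$ and support $A\subset[1,\ell]$. Choose an integer $y\ge2^j\ell$ such that $\mathscr P$ has at least $\ell$ elements in $(\max(y_{j-1},\ell),y]$. Put all of $\mathscr P\cap(y_{j-1},y]$ into $\sB$. If $A$ is not admissible for $\sB\cap[1,y]$, set $y_j=y$.

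Otherwise choose, for each $p\in\sB\cap[1,y]$, a class $r_p$ modulo $p$ missed by $A$. Using primes greater than $\ell$, we arrange that each $i\in[1,\ell]\setminus A$ equals some $r_p$. Let $Q$ be the product of the primes in $\sB\cap[1,y]$, and let $x_0\ge0$ satisfy $x_0\equiv-r_p\pmod p$ for all of them. For $x\equiv x_0\pmod Q$ and $i\in[1,\ell]$, the number $x+i$ is coprime to $Q$ exactly when $i\in A$. The mean of
\[
\sum_{i\in A}\ \sum_{p>y,\ p\mid x+i}\frac1p
\]
over $x=x_0+Qu$, $1\le u\le N$, is at most $\ell\sum_{p>y}p^{-2}+o(1)$ as $N\to\infty$. So for some such $x$ the double sum is less than $\ell/y\le2^{-j}$.

Set $y_j=\max(y,x+\ell)$. Put into $\sB$ those primes of $\mathscr P\cap(y,y_j]$ which divide no $x+i$ with $i\in A$. Primes added later exceed $x+\ell$, so the $j$th block occurs in $\eta$ at the positions $x+1,\ldots,x+\ell$.

Every $\sB$-admissible block therefore occurs in $\eta$. The omitted primes have reciprocal sum at most $\sum_j2^{-j}=1$.
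\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rates}]
Clearly (iii) implies (i). If (i) holds, Theorem~\ref{t:main} gives $\varphi(n)\asymp d_{\sB}(n)\asymp L_{\sB}(n)/\log n$. Since $d_{\sB}$ is nonincreasing and $L_{\sB}$ is nondecreasing, (ii) follows.

Assume (ii). Go through the primes in increasing order, and accept $p$ into a set $\mathscr P$ exactly when $\prod_{q\in\mathscr P,\,q<p}(1-1/q)>\varphi(p)$. We claim that $d_{\mathscr P}(n)\asymp\varphi(n)$.

If $p$ is the last accepted prime up to $n$, then $d_{\mathscr P}(n)=d_{\mathscr P}(p)\ge\varphi(p)/2\gg\varphi(n)$. If there is none, then $d_{\mathscr P}(n)=1\gg\varphi(n)$. If $p$ is the last rejected prime up to $n$, then
\[
d_{\mathscr P}(n)=d_{\mathscr P}(p)\frac{V(n)}{V(p)}\ll\varphi(p)\frac{\log p}{\log n}\ll\varphi(n).
\]
If there is none, then $d_{\mathscr P}(n)=V(n)\ll\varphi(n)$, by (ii) with $m=2$. This proves the claim.

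As $\varphi(n)\to0$, the set $\mathscr P$ is infinite. The subset $\sB$ given by Lemma~\ref{l:thin} has $d_{\sB}(n)\asymp d_{\mathscr P}(n)\asymp\varphi(n)$, so it is Behrend. Theorem~\ref{t:main} now gives (iii).
\end{proof}

\section{Complexity of the subshifts of almost primes. Proof of Theorem~\ref{t:almost}}
\subsection{The upper bound}
The $\PP_k$-free numbers are those with fewer than $k$ prime factors. Hence
\[
\frac1{(k-1)!}\Big(\sum_{p\le n^{1/k}}\frac1p\Big)^{k-1}\le L_{\PP_k}(n)\le\sum_{j=0}^{k-1}\Big(\sum_{p\le n}\frac1p\Big)^j .
\]
So $L_{\PP_k}(n)\asymp_k(\log\log n)^{k-1}$, and Theorem~\ref{t:main} gives the order of $\log\cpx_{X_{\PP_k}}(n)$.

The only multiples of $b\in\PP_k$ in $\pm\PP_k$ are $\pm b$. Thus a window of length $n$ disjoint from $[-n,n]$ carries a $\PP_k$-admissible block of $\one_{\PP_k}$. There are $3n$ other windows. Therefore $\cpx_{\one_{\PP_k}}(n)\le\cpx_{X_{\PP_k}}(n)+3n$.

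\subsection{The lower bound under Dickson's conjecture}
Let $\Omega$ count prime factors with multiplicity, and let $Q=\prod_{p\le n}p^k$. For $1\le x\le Q$ put
\[
g_j:=\gcd(x+j,Q),\qquad A:=\{j\in[1,n]:\Omega(g_j)=k-1\}.
\]
In the notation of Section~\ref{s:dens} with $z=n$, the mean of $|A|$ over $x$ is
\[
n\,\Prob(\Omega(\bm)=k-1)\ge\frac{nV(n)}{(k-1)!}\Big(\sum_{p\le n}\frac1p\Big)^{k-1}\gg_k\frac{n(\log\log n)^{k-1}}{\log n}.
\]
Fix $x$ for which $|A|$ is at least this mean. Consider the distinct polynomials
\[
f_j(t):=(x+j+Qt)/g_j\in\Z[t],\qquad j\in A .
\]
Each prime $p\le n$ divides $g_j$ to a power smaller than $k$, so it divides no value of $f_j$. Modulo a prime $p>n$, each $f_j$ has one root, so together they have fewer than $p$ roots. Hence their product has no fixed prime divisor.

Let $A'\subset A$ be nonempty. By the consequence of Dickson's conjecture stated in the Appendix, there is $t\in\N$ such that $f_j(t)$ is prime for $j\in A'$ and composite for $j\in A\setminus A'$. For $j\in A$ we then have $x+Qt+j\in\PP_k$ exactly when $j\in A'$. Thus $\cpx_{\one_{\PP_k}}(n)\ge2^{|A|}-1$.\qed

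\section{Appendix}
Here are the number-theoretic results quoted in the proofs.

\medskip\noindent\textbf{Mertens' estimates} \cite{FI}. For $y\ge2$,
\begin{equation}\label{e:mertens}
V(y)\asymp\frac1{\log y},\qquad\sum_{p\le y}\frac1p=\log\log y+O(1).
\end{equation}
In particular, there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{e:mertens2}
V(\sqrt y)\le C_1V(y)\qquad\text{for all }y\ge1 .
\end{equation}

\medskip\noindent\textbf{Rogers' theorem} \cite[Chapter V, \S3]{HR}. For every finite set $\sC\subset\N$ and all integers $a_b$, $b\in\sC$,
\[
d\Big(\Z\setminus\bigcup_{b\in\sC}(a_b+b\Z)\Big)\le d(\cf_{\sC}).
\]

\medskip\noindent\textbf{Dickson's conjecture}. Let $\Phi$ be a finite family of linear polynomials in $\Z[t]$ with positive leading coefficients, whose product has no fixed prime divisor. The conjecture says that, for infinitely many $t\in\N$, all members of $\Phi$ take prime values. By an argument of Schinzel, reproved in \cite[Section 5.2]{KLZ}, it implies the following. If $\Gamma$ is a finite family of linear polynomials in $\Z[t]$ with positive leading coefficients, disjoint from $\Phi$, then for infinitely many of these $t$ all members of $\Gamma$ take composite values.

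\end{document}
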